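# Quantum state of two Josephson-coupled Bose–Einstein condensates of arbitrary size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the collective quantum state of two trapped, coherently coupled Bose gases without the two-mode approximation and with no upper limit on the atom number. The gas is three-dimensional, dilute and large compared with its healing length, with scattering lengths $a_{11}=a_{22}\ge a_{12}>0$. We prove that the spin fluctuations of the exact ground state converge to those of a Gaussian squeezed state. In units of shot noise, the variances of the number difference and relative phase are the cloud averages of $1/c$ and $c$, where $c$ is the ratio of the local Josephson frequency to the Rabi frequency. The two-mode model therefore overestimates the squeezing, and the collective spin does not have minimum uncertainty. The proof assumes neither condensation nor the Bogoliubov approximation. It uses a finite-range interaction whose odd partial waves are chosen to allow a random loop representation.

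## I. Introduction

A pair of coupled condensates is usually pictured as one large spin, with every atom in one of two fixed modes [1,2]. Within this picture, Steel and Collett [1] found that repulsive collisions squeeze the number difference. For symmetric traps with coupling $\Omega$ and nonlinearity $\chi_+$, their ground state is a minimum uncertainty Gaussian with

$$
\frac{\operatorname{Var}(N_1-N_2)}{N}=\sqrt{\frac{\Omega}{\Omega+N\chi_+}}. \tag{1}
$$

They also noted that the picture fails once $Na$ exceeds the trap size, typically at a few thousand atoms, and left the treatment of larger condensates open.

The standard approach to large condensates is Bogoliubov theory, which gives the spin spectrum and structure factor of the coupled gas [3–5]. It does not control its own error, however, and the number variance is especially exposed. A cat state with imbalance $\pm\epsilon N$ costs an energy of order only $\epsilon^2$ per atom, yet has variance of order $N^2$. No estimate of the energy per atom can exclude it unaided.

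Rigorous work has accordingly addressed small systems or other quantities. Central limit theorems are known for one component in the Gross–Pitaevskii and mean-field regimes [6,7], where the healing length is comparable to the trap. For a weakly interacting mean-field gas in a double well, Olgiati, Rougerie and Spehner [8] proved that the variance is $o(N)$. Ground state energies of uncoupled mixtures were obtained in Refs. [9,10]. Recent preprints [11] establish condensation and depletion for one component in the thermodynamic limit, but these are properties of the one-body density matrix. We know of no previous proof of a squeezing formula for large coupled gases.

In this paper we prove the formula that replaces Eq. (1), together with the Gaussian form of the state and its Josephson spectrum. The answer agrees with Bogoliubov theory [4,5] in the local density approximation. What is new is its derivation from the many-body Hamiltonian, with the true scattering lengths and uniformly in the size of the gas. The key step is an exact inequality that bounds the linear spin susceptibility by an energy difference at finite field.

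Section II defines the model. Section III states the theorem and the two lemmas on which it rests, and Sec. IV derives the theorem from them. In Sec. V we compare with the two-mode model. The lemmas are proved in the appendices.

## II. The multimode Hamiltonian

### A. Model

Each of $N$ bosons has a position $x_i\in\mathbb R^3$ and an internal state $\sigma_i\in\{1,2\}$, with Pauli matrices $\sigma_i^{x,y,z}$. In units where $\hbar$ and twice the mass equal one,

$$
H=\sum_i\left[-\nabla_i^2+\rho W(x_i/L)\right]+\sum_{i<j}\mathsf v_{ij}-\frac\Omega2\sum_i\sigma_i^x,
\qquad \rho=\frac N{L^3},\quad \Omega=\rho\eta . \tag{2}
$$

Here $\eta>0$ is fixed. The trap $W\ge0$ is locally Lipschitz and grows at least as a positive power of $|x|$. The interaction is

$$
\mathsf v=v(r)(1-P)+v_{12}(r)P,\qquad P=\tfrac12|q\rangle\langle q|,\qquad |q\rangle=|12\rangle+|21\rangle . \tag{3}
$$

The fixed potentials $v\ge v_{12}\ge0$ are radial and continuous, vanish for $r\ge r_0$, and satisfy $v_{12}(0)>0$. They need not be weak. Their zero-energy solutions $f$ and $f_{12}$ are positive and nondecreasing. They obey $2\nabla^2f=vf$, with $f=1-a/r$ for $r\ge r_0$, and similarly for $f_{12}$ and $a_{12}$. We write $v_{\sigma\sigma'}$ for $v$ if $\sigma=\sigma'$ and for $v_{12}$ otherwise, and likewise $f_{\sigma\sigma'}$ and $a_{\sigma\sigma'}$.

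Equation (3) is a finite-range realization of the contact interaction of Ref. [1], with arbitrary s-wave lengths $a\ge a_{12}>0$. (In our normalization, the equal lengths of Ref. [1] correspond to $a_{12}=a/2$.) The contact model says nothing about odd partial waves, and in these we let unlike atoms feel $v$. Thus $\mathsf v$ equals $v_{\sigma\sigma'}$ on the triplet states and $v$ on the singlet. This choice is needed for Lemma 1 below.

All off-diagonal spin matrix elements of $H$ are nonpositive. By the Perron–Frobenius theorem, the ground state $\Psi$ is unique and positive even for distinguishable atoms. It is therefore bosonic and even under the flip $\prod_i\sigma_i^x$. We write $E$ for its energy and $\langle\cdot\rangle$ for its expectation values.

### B. Large dilute clouds

Unless stated otherwise, limits are taken along any sequence with

$$
\rho\to0,\qquad \rho L^2=N/L\to\infty . \tag{4}
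$$

The second condition is the one under which the two-mode model fails. No relation between the two rates is assumed, so $N$ may be sent to infinity at fixed density before the dilute limit is taken. Define

$$
g=4\pi(a+a_{12}),\quad \kappa=8\pi(a-a_{12}),\quad
n(x)=\frac{[\mu-W(x)]_+}{g},\quad c(x)=\sqrt{1+\frac{\kappa n(x)}\eta}, \tag{5}
$$

with $\mu$ fixed by $\int n=1$. The average over this Thomas–Fermi profile is $\overline F=\int nF$.

### C. Angular momentum operators

For bounded real functions $\phi_i$ of the positions, let $J_\alpha[\phi]=\frac12\sum_i\phi_i\sigma_i^\alpha$. Capital letters $F,G$ denote real Lipschitz functions that are constant outside a bounded set, and $J_\alpha[F]$ means $\phi_i=F(x_i/L)$. The total spin is $J_\alpha=J_\alpha[1]$, so $2J_z=N_1-N_2$. The number and phase quadratures and the scaled excitation energy are

$$
Z_F=\frac{2J_z[F]}{\sqrt N},\qquad Y_F=\frac{2J_y[F]}{\sqrt N},\qquad K=\frac{H-E}\rho . \tag{6}
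$$

By flip symmetry, both quadratures have mean zero.

## III. Outline of the method

### A. The limiting state

**Theorem.** *In the limit (4), $2\langle J_x\rangle/N\to1$, and the following hold for all $F$ and $G$.*

*(i) The ground state is a squeezed vacuum: $\|(Z_F-iY_{F/c})\Psi\|\to0$.*

*(ii) The variances converge:*

$$
\langle Z_F^2\rangle\to\overline{F^2/c},\qquad \langle Y_G^2\rangle\to\overline{cG^2}. \tag{7}
$$

*(iii) The characteristic function is Gaussian:*

$$
\left\langle e^{i(Z_F+Y_G)}\right\rangle\to\exp\left[-\tfrac12\left(\overline{F^2/c}+\overline{cG^2}\right)\right].
$$

*(iv) For every bounded continuous function $\Gamma$,*

$$
\langle Z_F\,\Gamma(K)\,Z_F\rangle\to\overline{F^2\,\Gamma(\eta c)/c}.
$$

### B. Procedure

As in the usual sum rule method [12], we compare energy-weighted sum rules with static susceptibilities. We show that the inequality between them is saturated, which forces linear equations of motion. The first input is exact for every $N$.

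**Lemma 1.** *For bounded $\phi_i$,*

$$
\langle J_y[\phi](H-E)^{-1}J_y[\phi]\rangle\le\frac1{4\Omega}\sum_i\langle\phi_i^2\rangle . \tag{8}
$$

*If $|\phi_i|\le\epsilon\Omega$ with $\epsilon\le\frac12$, and $E[\phi]$ is the lowest eigenvalue of $H-J_z[\phi]$, then*

$$
\langle J_z[\phi](H-E)^{-1}J_z[\phi]\rangle\le E-E[\phi]+\tfrac43N\Omega\epsilon^4 . \tag{9}
$$

The remainder in Eq. (9) is linear in $N$, and this is what excludes cat states. For $\phi$ of the form $F(x_i/L)$, the Perron–Frobenius argument shows that $E[\phi]$ is again a bosonic energy.

The second input contains only leading-order information. Let $\mathcal P_b$ count the pairs at distance at most $b$. Let $\mathcal T_b$ count those among them with a third atom within $b$ of either member.

**Lemma 2.** *The following hold in the limit (4).*

*(a) $E/N\rho\to e=\mu-\eta/2-\frac g2\int n^2$. For small $\lambda$,*

$$
\liminf\frac{E[\lambda\rho F]}{N\rho}\ge e-\frac{\lambda^2}{4\eta}\overline{F^2/c^2}-C_F\lambda^4 .
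$$

*(b) $2\langle J_x\rangle/N\to1$, and $N^{-1}\sum_iF(x_i/L)\to\overline F$ in probability.*

*(c) For fixed $b$, $\langle\mathcal P_b\rangle=O(N\rho)$ and $\langle\mathcal T_b\rangle=o(N\rho)$. Let $\mathsf u(r)$ be a bounded, compactly supported Hermitian matrix on two spins that commutes with their exchange. Then*

$$
\frac1{N\rho}\sum_{i<j}\left\langle F\!\left(\frac{x_i+x_j}{2L}\right)\mathsf u_{ij}\right\rangle\to\tfrac12\,\overline{nF}\;I[\mathsf u],
\qquad I[\mathsf u]=\int\langle\Phi|\mathsf u|\Phi\rangle\,d^3r,
$$

*where $|\Phi(r)\rangle=\frac12\sum_{\sigma\sigma'}f_{\sigma\sigma'}(r)|\sigma\sigma'\rangle$.*

The operators $N^{-1}\sum_iF(x_i/L)$ and $2J_x/N$ are bounded, so part (b) implies

$$
\left\|\left(2J_x[F]/N-\overline F\right)\Psi\right\|\to0 . \tag{10}
$$

### C. Linear problem

When $v=v_{12}$, the spins decouple from the motion and form the Bloch state along $x$. Then $c=1$ and the number difference is binomial. All the squeezing thus comes from $v-v_{12}$.

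## IV. Nonlinear problem

### A. Sum rules

Introduce the real vectors $z_F=Z_F\Psi$ and $y_F=iY_F\Psi$. They are odd under the flip and hence orthogonal to $\Psi$. On odd vectors define $\|\xi\|_\pm^2=\langle\xi,K^{\pm1}\xi\rangle$, so that $\|\xi\|^2\le\|\xi\|_+\|\xi\|_-$. The commutation relations and Eq. (10) give

$$
\langle z_F,y_G\rangle=\tfrac i2\langle[Z_F,Y_G]\rangle=\tfrac2N\langle J_x[FG]\rangle\to\overline{FG}. \tag{11}
$$

For $B=J_y[\phi]$ or $J_z[\phi]$ with Lipschitz $\phi_i$, the eigenvalue equation gives the double commutator identity

$$
\langle B(H-E)B\rangle=\sum_k\|(\nabla_kB)\Psi\|^2+\frac\Omega2\langle J_x[\phi^2]\rangle+\frac12\sum_{i<j}\langle[B,[\mathsf v_{ij},B]]\rangle . \tag{12}
$$

For $B=J_z[F]$, the first term is $O(N/L^2)=o(N\rho)$. The last is $O(N\rho/L^2)$, because $\mathsf v_{ij}$ commutes with $\sigma_i^z+\sigma_j^z$. Hence

$$
\|z_F\|_+^2\to\eta\,\overline{F^2}. \tag{13}
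$$

For $B=J_y[F]$, Eq. (12) shows that $\|y_F\|_+$ is bounded.

### B. Short-range correlations

The sum rule for $y_F$ is not sharp, because flipping a spin during a collision leaves the wrong pair wave function behind. We correct for this as follows. Fix $b>r_0$ and put

$$
\gamma(r)=\frac{f(r)\,f_{12}(b)}{f_{12}(r)\,f(b)}\quad(r\le b),\qquad \gamma(r)=1\quad(r>b).
$$

Let $d_i$ be the distance from atom $i$ to its nearest neighbor. Set $\phi_i=F(x_i/L)\gamma(d_i)$ and $\tilde y_F=2iN^{-1/2}J_y[\phi]\Psi$.

We evaluate Eq. (12) for this $\phi$. Derivatives of $F$, and its variation across a close pair, contribute $o(N\rho)$. For an isolated pair, the first and last terms give $F^2$ times

$$
\mathsf u=2|\nabla\gamma|^2\Sigma^2+\tfrac12\gamma^2[\Sigma,[\mathsf v,\Sigma]],\qquad \Sigma=\tfrac12(\sigma_i^y+\sigma_j^y).
$$

For almost every configuration, an atom is the nearest neighbor of at most twelve others, so each $\nabla_kB$ is bounded. Using $F^2\mathsf u$ for all pairs therefore makes an error of at most $C\langle\mathcal T_b\rangle=o(N\rho)$.

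Now $\Sigma$ annihilates $|11\rangle+|22\rangle$, while $\Sigma^2|q\rangle=|q\rangle$ and $P\Sigma|q\rangle=0$. Thus

$$
I[\mathsf u]=\frac12\int f_{12}^2\left[2|\nabla\gamma|^2+(v-v_{12})\gamma^2\right]d^3r=\frac\kappa2\,\frac{b-a_{12}}{b-a}.
$$

The last step is an integration by parts, using $2\nabla\cdot(f_{12}^2\nabla\gamma)=(v-v_{12})f_{12}^2\gamma$ for $r<b$. In the middle term of Eq. (12), $\gamma(d_i)$ differs from one for only $O(N\rho)$ atoms on average. Lemma 2(c) and Eq. (10) then give

$$
\lim\|\tilde y_F\|_+^2=\eta\,\overline{c^2F^2}+O(1/b). \tag{14}
$$

The correction is negligible in the ordinary norm. Equation (8), applied to $F(x_i/L)[1-\gamma(d_i)]$, gives $\|y_F-\tilde y_F\|_-^2=O(\rho)$. Since $\|y_F-\tilde y_F\|_+$ is bounded,

$$
\|y_F-\tilde y_F\|\to0 . \tag{15}
$$

### C. Equations of motion

We combine Eq. (8) with Lemma 2(b). We also combine Eq. (9) for $\phi=\lambda\rho F$ with Lemma 2(a), sending $\lambda\to0$ after the limit (4). The results are

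$$
\limsup\|y_F\|_-^2\le\frac{\overline{F^2}}\eta,\qquad
\limsup\|z_F\|_-^2\le\frac{\overline{F^2/c^2}}\eta . \tag{16}
$$

With Eqs. (13)–(15), these imply

$$
\limsup\left(\|z_F\|^2+\|y_F\|^2\right)\le C\,\overline{F^2}, \tag{17}
$$

with $C$ independent of $F$. Next we expand two squares, interpreting $K\xi$ in the form sense:

$$
\begin{aligned}
\|Kz_F-\eta y_F\|_-^2&=\|z_F\|_+^2-2\eta\langle z_F,y_F\rangle+\eta^2\|y_F\|_-^2,\\
\|K\tilde y_F-\eta z_{c^2F}\|_-^2&=\|\tilde y_F\|_+^2-2\eta\langle\tilde y_F,z_{c^2F}\rangle+\eta^2\|z_{c^2F}\|_-^2 .
\end{aligned}
$$

By Eqs. (11) and (13)–(17), the leading terms cancel. The first line tends to zero, and the second has upper limit $O(1/b)$.

For fixed $\omega>0$, let $R=(K+\omega)^{-1}$. Then $\|R\xi\|\le(4\omega)^{-1/2}\|\xi\|_-$ and $\|RK\|\le1$. We apply $R$, use Eq. (15) to remove the tilde, and let $b\to\infty$. This gives, in norm,

$$
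R(Kz_F-\eta y_F)\to0,\qquad R(Ky_F-\eta z_{c^2F})\to0 . \tag{18}
$$

### D. Squeezed vacuum

Put $\Delta_F=z_F-y_{F/c}$. Equation (18) gives $R(K\Delta_F+\eta\Delta_{cF})\to0$. Choose $\omega=\eta c_*$ with $c_*=\max c$. Then $\Delta_F=\eta R\Delta_{(c_*-c)F}+o(1)$, and since $\|R\|\le1/\omega$,

$$
\limsup\|\Delta_F\|\le\limsup\|\Delta_{(1-c/c_*)F}\| .
$$

Iterating $j$ times and using Eq. (17) bounds the left side by $C_F(1-1/c_*)^j$. Hence $\Delta_F\to0$, which is part (i). Substitution in Eq. (11) gives $\langle z_F,z_G\rangle\to\overline{FG/c}$ and $\|y_G\|^2\to\overline{cG^2}$, which proves part (ii).

For part (iv), take any $\omega>0$ and let $G=F/(\omega+\eta c)$. Equation (18) and part (i) give

$$
z_G=R(\omega z_G+\eta y_G)+o(1)=Rz_F+o(1).
$$

Therefore $\langle z_F,Rz_F\rangle\to\overline{F^2/[c(\omega+\eta c)]}$. The Stieltjes transforms and total masses of the spectral measures thus converge, so the measures converge weakly.

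### E. Wigner function

For part (iii) we use the differential equation for the characteristic function, as in Stein's method [13]. Let $B=Z_F+Y_G$ and $B'=Y_{F/c}-Z_{cG}$. Part (i) says that $B\Psi=iB'\Psi+o(1)$. Applying this on each side of the exponential in $\chi(t)=\langle e^{itB}\rangle$ and averaging, we find

$$
\chi'(t)=\tfrac12\langle[B',e^{itB}]\rangle+o(1).
$$

Here $[B',B]=2iS$ with $S=2J_x[F^2/c+cG^2]/N$, and $\|[B,S]\|=O(N^{-1/2})$. Hence $[B',e^{itB}]=-2te^{itB}S+O(N^{-1/2})$. By Eq. (10),

$$
\chi'(t)=-t\left(\overline{F^2/c}+\overline{cG^2}\right)\chi(t)+o(1),
$$

uniformly for $0\le t\le1$. Integration completes the proof of the theorem. ∎

## V. Results

### A. Comparison with the two-mode model

Taking $F=G=1$, we obtain

$$
\frac{\operatorname{Var}(N_1-N_2)}N\to\int\frac{n\,d^3x}{\sqrt{1+\kappa n/\eta}},\qquad
\frac{4\operatorname{Var}J_y}N\to\int n\sqrt{1+\kappa n/\eta}\;d^3x . \tag{19}
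$$

By part (iii), the Wigner function in the plane tangent to the Bloch sphere is asymptotically Gaussian with these variances, in the sense of characteristic functions. Since the spin has full length, the squeezing parameter $N\operatorname{Var}J_z/\langle J_x\rangle^2$ of Ref. [14] tends to $\overline{1/c}$. This is below one whenever $a>a_{12}$.

A two-mode model built on the Thomas–Fermi profile has $N\chi_+=\rho\kappa\overline n$, so Eq. (1) gives $(\overline{c^2})^{-1/2}$. For $a>a_{12}$, the function $c$ is not constant on the cloud, and the Cauchy–Schwarz inequality gives

$$
\overline{1/c}\;>\;1/\overline c\;>\;(\overline{c^2})^{-1/2}.
$$

The two-mode model therefore always overestimates the squeezing, even with the correct density profile. The uncertainty product $\overline c\;\overline{1/c}$ also exceeds its minimum value of one. The minimum uncertainty partner of the number difference is the weighted phase $Y_{1/c}$. Equation (1) is recovered as the profile becomes flat.

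### B. Harmonic trap

Let $\Lambda=\kappa n(0)/\eta$. In a harmonic trap, averages are taken with the weight $\frac{15}2r^2(1-r^2)\,dr$ on $[0,1]$, and $c^2=1+\Lambda(1-r^2)$. For large $\Lambda$, taken after the limit (4),

$$
\overline{1/c}\simeq\frac{15\pi}{32\sqrt\Lambda},\qquad \overline c\simeq\frac{15\pi\sqrt\Lambda}{64}.
$$

The number variance exceeds the two-mode value $\sqrt{7/4\Lambda}$ by about 11%, and the uncertainty product approaches $225\pi^2/2048\approx1.08$.

The spectrum differs more sharply. By part (iv), the single Josephson line of the two-mode model becomes a continuous band from $\Omega$ to $\Omega\sqrt{1+\Lambda}$. The limiting autocorrelation of the number difference consequently decays in time.

## VI. Conclusion

We have proved that the ground state of two large, dilute, coupled Bose gases is a Gaussian squeezed state, and we have found its variances and Josephson spectrum with all modes retained. This removes the restriction on atom number in the symmetric, repulsive case of Ref. [1].

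The proof gives no rate of convergence. It does not cover detuning or negative nonlinearity ($a<a_{12}$), which Ref. [1] treats in the two-mode model. We expect the odd-wave choice in Eq. (3) to be immaterial in a dilute gas, but have not proved this. In each of these cases the main obstacle is to find a substitute for Lemma 1.

## Appendix A: Loop representation

Here we prove Lemma 1. We adapt to moving atoms the loop representation of quantum spin systems due to Tóth, Aizenman and Nachtergaele, and Ueltschi [15]. The use of a zero-free region follows the idea of Lee and Yang [16].

For $\alpha=y$ or $z$, let $\mathcal Z(\lambda)=\operatorname{Tr}e^{-\beta(H-\lambda J_\alpha[\phi])}$, with the trace over distinguishable atoms. Write $\mathsf v=v-\frac12(v-v_{12})|q\rangle\langle q|$. We use the Feynman–Kac formula for the positions and a Dyson expansion in the bounded second term.

A configuration then consists of $N$ closed paths and finitely many links, each inserting $|q\rangle\langle q|$ on one pair at one time. Its weight is a spin trace times a factor that is nonnegative and independent of $\lambda$, because $v\ge v_{12}$.

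Each link joins its two incoming spin lines to each other, and likewise its two outgoing lines. The lines therefore close into loops of total length $\beta N$. For any matrix $X$,

$$
(X\otimes1)|q\rangle=(1\otimes\sigma^xX^{\mathrm T}\sigma^x)|q\rangle .
$$

The map $X\mapsto\sigma^xX^{\mathrm T}\sigma^x$ reverses products, fixes $\sigma^x$ and $\sigma^y$, and changes the sign of $\sigma^z$. The spin trace thus factorizes over loops. After a rotation about $x$ if $\alpha=y$, a loop of length $T$ contributes

$$
\tau(\lambda)=\operatorname{tr}\,\mathrm{Texp}\int_0^T\tfrac12\left[\Omega\sigma^x+\lambda\zeta(s)\sigma^z\right]ds,
$$

where $\zeta(s)$ is $\pm\phi_i$ evaluated along the loop.

The ratio $\tau(\lambda)/\tau(0)$ is the mean of $\exp[\frac\lambda2\int\zeta\sigma\,ds]$ for a periodic jump process $\sigma(s)=\pm1$. It is even in $\lambda$, and we write its logarithm as $\tau_2\lambda^2+\tau_4\lambda^4+\cdots$. Let $\mathbb E$ be the normalized average over configurations at $\lambda=0$. Then $\frac12(\ln\mathcal Z)''(0)=\mathbb E\sum_{\rm loops}\tau_2$. At fixed $N$ the ground state is isolated, so

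$$
\langle J_\alpha[\phi](H-E)^{-1}J_\alpha[\phi]\rangle=\lim_{\beta\to\infty}\frac1\beta\,\mathbb E\sum_{\rm loops}\tau_2 . \tag{A1}
$$

The covariance of the jump process at separation $s$ is $\cosh[\Omega(T/2-s)]/\cosh(\Omega T/2)$. It is positive, with integral at most $2/\Omega$. Hence $\tau_2\le(4\Omega)^{-1}\int\zeta^2ds$, and Eq. (A1) gives Eq. (8).

Now let $|\phi_i|\le\epsilon\Omega$, and let $\lambda$ be complex with $|\lambda|<1/\epsilon$. A nonzero solution of $\dot\psi=\frac12(\Omega\sigma^x+\lambda\zeta\sigma^z)\psi$ obeys

$$
\frac d{ds}\langle\psi,\sigma^x\psi\rangle\ge(\Omega-|\lambda\zeta|)\,|\psi|^2>0 .
$$

The propagator around the loop therefore has no eigenvalue of modulus one. Its determinant is one, so a vanishing trace would give eigenvalues $\pm i$. Thus $\tau(\lambda)\ne0$ in the disk.

It follows that $\ln[\tau(\lambda)/\tau(0)]$ is analytic there. By the jump process formula, its real part is at most $\Omega T/2$. The Borel–Carathéodory coefficient bound then gives $|\tau_j|\le\Omega T\epsilon^j$. For $\epsilon\le\frac12$,

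$$
\ln\frac{\tau(1)}{\tau(0)}\ge\tau_2-\tfrac43\Omega T\epsilon^4 .
$$

Jensen's inequality now yields

$$
\ln\frac{\mathcal Z(1)}{\mathcal Z(0)}\ge\mathbb E\sum_{\rm loops}\tau_2-\tfrac43\beta N\Omega\epsilon^4 .
$$

Dividing by $\beta$ and letting $\beta\to\infty$ proves Eq. (9).

## Appendix B: A few atoms in a cube

The methods of this appendix and the next build on those of Dyson and of Lieb and Yngvason [17,18]. Let $h$ be the quadratic form of the kinetic and interaction energy for $k$ bosons in a cube of side $\ell$, with Neumann walls. Let $S_\alpha$ be their total spin, and let $\Pi$ project onto spatially constant states.

### 1. Close pairs

For $\ell\ge2b$ and every $k$,

$$
\mathcal P_b\le C_b\,h . \tag{B1}
$$

To see this, use $\mathsf v\ge v_{12}$ and consider a rectangular cell with sides between $b$ and $4b$. The Neumann energy of $j$ atoms in it is at least $j(j-1)/C$. For large $j$ this follows from the potential alone, by the pigeonhole principle. For the remaining $j\ge2$, the lowest eigenvalue is positive and continuous in the side lengths. Eight partitions into such cells suffice to place every close pair in a common cell, which proves Eq. (B1). The same argument applies in $\mathbb R^3$.

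### 2. Lower bound

For fixed $k$ and $\ell\to\infty$, we claim that

$$
\ell^3h\ge A-o(1),\qquad A=8\pi\sum_{i<j}a_{\sigma_i\sigma_j}=\frac g2k(k-1)+\kappa\left(S_z^2-\frac k4\right). \tag{B2}
$$

It suffices to treat normalized $\psi$ with $\ell^3h(\psi)\le\|A\|$. The Poincaré inequality then gives $\|\psi-\Pi\psi\|^2=O(1/\ell)$.

Dyson's lemma [18] states that if $U\ge0$ is radial, has unit integral and is supported in $r_0\le r\le r_1$, then

$$
\int_{r<r_1}\left(2|\nabla\psi|^2+v|\psi|^2\right)\ge8\pi a\int U|\psi|^2 .
$$

Take $r_1=\theta\ell$ with $\theta$ small, and take $U$ constant on $r_1/2<r<r_1$. Apply the lemma in the relative coordinate of each pair whose midpoint is farther than $r_1$ from the walls and farther than $2r_1$ from all other atoms. Treat the components $P\psi$ and $(1-P)\psi$ separately. No atom belongs to two such pairs with $r<r_1$, so no kinetic energy is used twice.

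This bounds $\ell^3h$ below by a multiplication operator whose norm is bounded uniformly in $\ell$. We may therefore replace $\psi$ by $\Pi\psi$, whose spin state is symmetric. The resulting expectation is $[1-O(k\theta)]\langle\Pi\psi,A\Pi\psi\rangle$. Letting $\ell\to\infty$ and then $\theta\to0$ proves Eq. (B2).

Note that $A\ge4\pi a_{12}k(k-1)$. Fix $p\ge2$, divide $k>p$ atoms into groups of $p$, and drop the interactions between groups. For large $\ell$, this gives

$$
\ell^3h\ge\pi a_{12}(p-1)k\qquad(k>p). \tag{B3}
$$

### 3. Pair observables

For $1\le k\le p$, choose $\epsilon_\ell\to0$ so that the excess $\mathcal R=\ell^3h-A+\epsilon_\ell$ is a nonnegative form. Put $\mathcal R=0$ for $k=0$. Let $O=\sum_{i<j}\mathsf u_{ij}$ and $I=I[\mathsf u]$, or let $O=\mathcal T_b$ and $I=0$. In either case $\pm O\le C\mathcal P_b$ for some $b$. We show that in any bosonic state, for $0<\delta<1$,

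$$
\left|\ell^3\langle O\rangle-\binom k2I\right|\le C\delta k^2+\frac C\delta\left\langle\mathcal R+k\left(\frac k2-S_x\right)\right\rangle+o(1), \tag{B4}
$$

with $C$ independent of $k$, $p$ and $\delta$.

For $s>r_0$, let $f^s=\min\{f/f(s),1\}$, and define $f^s_{12}$ likewise. Integration by parts gives

$$
\int\left[2|\nabla f^s|^2+v(f^s)^2\right]d^3r=\frac{8\pi a}{1-a/s}. \tag{B5}
$$

Given a normalized $\psi$, take $s=\ell^{1/3}$ and set $\psi'=\prod_{i<j}f^s_{\sigma_i\sigma_j}(x_i-x_j)\,\Pi\psi$. Then $\|\psi'-\Pi\psi\|\to0$.

Configurations in which some atom has two neighbors within $s$ occupy a fraction $O(\ell^{-4})$ of the volume, and the energy density is bounded on them. Elsewhere every close pair is in a triplet state, and Eq. (B5) applies. Hence $\mathcal R(\psi')=o(1)$. Because $\mathcal R$ is nonnegative,

$$
\mathcal R(\psi-\psi')\le2\mathcal R(\psi)+o(1).
$$

The Poincaré inequality gives $\|\psi-\psi'\|^2\le o(1)[1+\mathcal R(\psi)]$. Therefore $\ell^3h(\psi-\psi')\le3\mathcal R(\psi)+o(1)$.

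We also have $\ell^3\langle\psi',\mathcal P_b\psi'\rangle\le Ck^2$. By Eq. (B1) and the Cauchy–Schwarz inequality, replacing $\psi$ by $\psi'$ in $\ell^3\langle O\rangle$ costs at most $C\delta k^2+C\mathcal R(\psi)/\delta+o(1)$.

Direct integration gives

$$
\ell^3\langle\psi',O\psi'\rangle=\sum_{i<j}\langle\Pi\psi,\hat{\mathsf u}_{ij}\Pi\psi\rangle+o(1).
$$

Here $\hat{\mathsf u}=\int\hat f\mathsf u\hat f\,d^3r$ with $\hat f=\operatorname{diag}(f_{\sigma\sigma'})$, and $\hat{\mathsf u}=0$ if $O=\mathcal T_b$. We may replace $\Pi\psi$ by $\psi$ at a cost $o(1)[1+\mathcal R(\psi)]$. Finally, $\hat{\mathsf u}$ has expectation $I$ when both spins point along $x$, so

$$
\pm(\hat{\mathsf u}_{ij}-I)\le C\delta+C\delta^{-1}(2-\sigma_i^x-\sigma_j^x).
$$

Summing over pairs proves Eq. (B4).

## Appendix C: Energy and local structure of the trapped gas

Here we prove Lemma 2.

### 1. Upper bound

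Fix $s>r_0$ and a smooth, compactly supported $\varphi\ge0$ with $\int\varphi^2=1$. We use the trial state

$$
\prod_i\varphi(x_i/L)\prod_{i<j}f^s_{\sigma_i\sigma_j}(x_i-x_j).
$$

Give each atom the reference probability density $\frac12L^{-3}\varphi(x/L)^2$ on positions and spins. The pair factors are at most one, and equal one beyond $s$. Adding an atom therefore multiplies the squared norm by at least $1-C\rho$. Hence the joint density of any one, two or three atoms is at most $1+C\rho$ times their reference density times their mutual squared pair factors.

The trap energy is thus at most $N\rho[\int W\varphi^2+o(1)]$. Derivatives of $\varphi$ contribute $O(N/L^2)$, and their cross terms are $o(N\rho)$. Cross terms between different pair factors require three nearby atoms, as does the singlet part of the interaction, so both are $O(N\rho^2)$.

By Eq. (B5), the pair terms give at most $N\rho[\frac g2\int\varphi^4+O(1/s)+o(1)]$. The state is nonnegative and is unchanged by flipping an atom with no neighbor within $s$, so $\langle\sigma_i^x\rangle\ge1-C\rho$.

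Letting $s\to\infty$ and $\varphi^2\to n$, we obtain $\limsup E/N\rho\le e$. With Eq. (B1), this also gives $\langle\mathcal P_b\rangle=O(N\rho)$.

### 2. Division into cubes

Fix a large integer $M$ and tile space with cubes $Q$ of side $\ell=(M/\rho)^{1/3}$. Then $\ell\to\infty$ and $\ell/L\to0$. We lower $W$ to $\tilde W=\min(W,\mu+1)$, drop interactions between cubes, and evaluate $\tilde W$, $F$, $n$ and $c$ at the scaled center of each cube.

Once the other atoms are fixed, the $k$ atoms in a cube are in a bosonic state, so Appendix B applies. With $\bar k=Mn$, we have the form inequality

$$
\frac{H-J_z[\lambda\rho F]}\rho-Ne\ge\sum_QD_Q-o(N), \tag{C1}
$$

$$
D_Q=\frac h\rho+(\tilde W-\mu)k+\eta\left(\frac k2-S_x\right)-\lambda FS_z+\frac{g\bar k^2}{2M}.
$$

Take $p=C_0M$, where $C_0\ge\max n$ is a large integer independent of $M$. For $k>p$ and $|\lambda F|\le1$, Eq. (B3) gives

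$$
D_Q\ge\frac h{2\rho}+k+\frac{g\bar k^2}{2M}. \tag{C2}
$$

For $k\le p$, the identity $\tilde W-\mu=-gn+(\tilde W-\mu)_+$ gives

$$
D_Q+\frac{Ck}M\ge\frac1M\left[\mathcal R+\frac g2(k-\bar k)^2+\kappa S_z^2\right]+(\tilde W-\mu)_+k+\eta\left(\frac k2-S_x\right)-\lambda FS_z . \tag{C3}
$$

### 3. Response to a field

Put $\phi'=\lambda F/c^2$ and $\bar s=\bar k\phi'/2\eta$, so that $2\kappa\bar s/M=\lambda F-\phi'$. We use

$$
S_z^2\ge2\bar sS_z-\bar s^2,\qquad \eta\left(\frac k2-S_x\right)-\phi'S_z\ge-\frac{k\phi'^2}{4\eta}.
$$

The three terms in Eq. (C3) containing $S_x$ or $S_z$ then sum to at least

$$
-\frac{\bar k\lambda^2F^2}{4\eta c^2}-\frac{\phi'^2}{4\eta}(k-\bar k).
$$

There are $O(N/M)$ cubes with $\tilde W<\mu+1$. In these, the last term is absorbed by $g(k-\bar k)^2/2M$ at a cost $CM\lambda^4$. In the other cubes $\bar k=0$, and for small $\lambda$ it is absorbed by $(\tilde W-\mu)_+k=k$. Cubes with $k>p$ contribute positively.

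Summing over cubes and letting $M\to\infty$ after the limit (4) proves the inequality in part (a). At $\lambda=0$ it matches the upper bound, so $E/N\rho\to e$.

### 4. Local structure

For $\lambda=0$, all terms on the right of Eqs. (C2) and (C3) are nonnegative. By Eq. (C1) and the upper bound, their expectations summed over cubes are at most

$$
CN/M+o(N). \tag{C4}
$$

This controls $\sum_Q(k/2-S_x)=N/2-J_x$, which proves the first claim of part (b).

For the second claim, subtract a constant so that $F$ is supported on $O(N/M)$ cubes. Use $|k-\bar k|\le\delta M+(k-\bar k)^2/\delta M$ for $k\le p$, and $|k-\bar k|\le k$ otherwise. The mean absolute error in $N^{-1}\sum_iF(x_i/L)$ is then at most $C\delta+C/\delta M+o(1)$. We let $M\to\infty$ and then $\delta\to0$.

For part (c), replace the observable by the sum of its versions inside the cubes, each weighted by the local value of $F$. Apart from a negligible error due to the variation of $F$, only close pairs within $b$ of a wall are affected. All our estimates are uniform under translations of the tiling, and after averaging over translations these pairs contribute $O(b/\ell)\langle\mathcal P_b\rangle=o(N\rho)$.

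In cubes with $k\le p$, we use Eq. (B4) and

$$
|k(k-1)-\bar k^2|\le k+\delta\bar k^2+2(k-\bar k)^2/\delta .
$$

In cubes with $k>p$, Eqs. (B1) and (C2) bound both $\pm O/\rho$ and $\bar k^2/M$ by $CD_Q$. Since $k/M\le C_0$ in the first case, Eq. (C4) shows that the expectation divided by $N\rho$ differs from

$$
\frac I{2NM}\sum_QF\bar k^2=\tfrac12\,\overline{nF}\,I+o(1)
$$

by at most $C\delta+C/\delta M+o(1)$. Letting $M\to\infty$ and then $\delta\to0$ completes the proof of Lemma 2.
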